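# Exact spectral dimension and a mobility edge for the Laplacian on sparse trees of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuer showed that the Laplacian on a tree with sufficiently sparse $k$-fold branchings has purely singular continuous spectrum in $(-2,2)$. We find the optimal growth condition for this conclusion and study the spectrum when it fails. For the non-random tree branching at the levels $\gamma^n$, with $\gamma$ a large integer, we compute the exact local dimension of every spectral measure away from the band edges. For randomly displaced levels we prove a sharp transition between singular continuous and pure point spectrum for the Laplacian itself. Earlier exact results in bounded degree needed both random levels and a Lebesgue-generic boundary condition.

## 1. Introduction

Fix an integer $k\ge2$ and a strictly increasing sequence $L=(L_n)$ of positive integers. In the tree $\Gamma(L)$, the vertices at the distances $L_n$ from the root $O$ have $k$ children, and all other vertices have one child. As in [B1], the Laplacian is $(\Delta f)(x)=\sum_{y\sim x}f(y)$. A *spectral measure* means the spectral measure of any vector in $\ell^2(\Gamma(L))$. We write $P_O$ for the projection onto $\delta_O$.

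### Previous results

Breuer [B1, Theorem 2.2] proved that all spectral measures are purely singular continuous on $(-2,2)$ if the gaps $L_{n+1}-L_n$ increase "sufficiently rapidly", with no explicit rate. He also bounded the spectral dimension for some trees of unbounded degree. The best related results I know are the following.

1. Breuer and Frank [BF, Theorem 1], using Remling's theorem, showed that a radial tree of bounded degree has no absolutely continuous spectrum unless its branching sequence is eventually periodic. With the Simon–Stolz argument [SS], this gives Breuer's conclusion when $\limsup L_n^{1/n}=\infty$.
2. Ujino [U] computed the exact dimension for superexponentially sparse trees of *unbounded* degree.
3. Breuer [B2, Theorem 4.4], adapting Zlatoš [Z, Theorem 6.3], treated the random levels $\lfloor\gamma^n\rfloor+\omega_n$, with $\gamma>2$ and $\omega_n$ uniform on $\{-n,\dots,n\}$. He obtained a mobility edge and an exact local dimension for the spectral measure of $\delta_O$ for $\Delta+\varrho P_O$, for almost every $\omega$ and *Lebesgue almost every* $\varrho$. This does not cover $\Delta$ itself. See [CMW2] for another approach, also for almost every boundary condition.
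4. For non-random barriers at $\gamma^n$ on the half-line, with $\gamma$ large, Zlatoš [Z] proved non-matching dimension bounds for every boundary condition. Marchetti, Wreszinski, Guidi and Angelo [MWGA] obtained a spectral transition assuming that the Prüfer angles are equidistributed. The paper [CMW1] treats the dimension for large $\gamma$ and almost every boundary condition. Its method replaces the angles by an equidistributed sequence, with an error that is small for large $\gamma$ (see [CMW2, §2.3]).

### New results

For $|E|<2$ put
$$\lambda(E)=\log\Big(1+\frac{(k-1)^2}{k(4-E^2)}\Big).$$
This agrees with the exponent in [CMW2]. The formula printed in [B2] is slightly different.

A measure $\nu$ has *local dimension $d(E)$* on a set if, for $\nu$-a.e. $E$ in that set,
$$\lim_{\varepsilon\downarrow0}\frac{\log\nu(E-\varepsilon,E+\varepsilon)}{\log\varepsilon}=d(E).$$
Since this is a limit, it determines both Hausdorff and packing dimensions.

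**Theorem A (explicit trees).** For every $k\ge2$ and $E_0\in(0,2)$ there is $\gamma_0$ with the following property. If $\gamma\ge\gamma_0$ is an integer and $L_n=\gamma^n$, then on $(-E_0,E_0)$ every spectral measure of $\Delta$ is purely singular continuous, with local dimension
$$1-\frac{\lambda(E)}{\log\gamma}\in(0,1).$$

**Theorem B (mobility edge for $\Delta$ itself).** Suppose $h:=\limsup n^{-1}\log L_n<\infty$. Let $W_n\to\infty$ be nonnegative integers such that the intervals $[L_n-W_n,L_n+W_n]\subset[1,\infty)$ are disjoint. Let the $\omega_n$ be independent and uniform on $\{-W_n,\dots,W_n\}$. Almost surely, the Laplacian on $\Gamma(L+\omega)$ has these properties.

* (a) Its spectrum in $\{E:\lambda(E)>h\}$ is pure point, with dense eigenvalues.
* (b) Its spectrum in $\{E:\lambda(E)<h\}$ is purely singular continuous.
* (c) If $n^{-1}\log L_n\to h$, every spectral measure has local dimension $1-\lambda(E)/h$ on $\{E:\lambda(E)<h\}$.

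The $W_n$ may grow arbitrarily slowly. For example, $k=2$ and $L_n=2^n$ give trees of maximal degree three whose Laplacian has mobility edges at $\pm\sqrt{7/2}$.

**Theorem C (sharp form of Breuer's theorem).** Suppose $L_{n+1}-L_n\to\infty$. The following are equivalent.

* (i) $\limsup L_n^{1/n}=\infty$.
* (ii) For every strictly increasing $L'$ with $\sup|L_n'-L_n|<\infty$, the Laplacian on $\Gamma(L')$ has purely singular continuous spectrum in $(-2,2)$.

If (i) fails, some such $L'$ gives dense pure point spectrum on a subinterval of $(-2,2)$.

The implication (i)⇒(ii) is item 1 above. The converse is new.

**Theorem D (no randomness, all $\gamma>1$).** Let $\gamma>1$ be real and suppose $c\gamma^n\le L_{n+1}-L_n\le C\gamma^n$ with $c,C>0$. For Lebesgue a.e. $\varrho$, the spectral measure of $\delta_O$ for $\Delta+\varrho P_O$ satisfies (a)–(c) with $h=\log\gamma$.

Thus Theorem B removes the generic boundary condition from item 3, Theorem D removes the randomness, and Theorem A removes both. Proposition 7 below also proves the equidistribution hypothesis of [MWGA]. For non-random trees with $\varrho=0$, I do not treat small $\gamma$ or energies near $\pm2$.

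## 2. Reduction to a decay rate

Write $E=2\cos\theta$ with $\theta\in(0,\pi)$. Constants $c,C>0$ are uniform for $\theta$ in compact sets. Integrals over $\mathbb T=\mathbb R/2\pi\mathbb Z$ use normalized Lebesgue measure.

Given integers $0=p_0<p_1<\cdots$, put $\ell_n=p_n-p_{n-1}$. Let $a_j=\sqrt k$ for $j\in\{p_1,p_2,\dots\}$ and $a_j=1$ otherwise. Define $J$ on $\ell^2(\{1,2,\dots\})$ by
$$(Ju)(j)=a_ju(j+1)+a_{j-1}u(j-1),\qquad u(0)=\varrho\, u(1).$$
Let $\mu$ be the spectral measure of the cyclic vector $\delta_1$, and let $m(z)=\int(E-z)^{-1}d\mu(E)$. If the $\ell_n$ are unbounded, Weyl sequences show that $[-2,2]\subset\sigma(J)$.

By [B1, Theorem 2.4], $\Delta$ is unitarily equivalent to a direct sum of finitely many copies of each of $J_0,J_1,\dots$. These are matrices of the above form with $\varrho=0$. For $J_0$ we have $p_n=L_n+1$, and $\delta_1$ corresponds to $\delta_O$. For $J_i$ with $i\ge1$ we have $p_n=L_{i+n}-L_i$.

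It suffices to prove our statements for the measures $\mu^{(i)}$ of the $J_i$. Indeed, every spectral measure is absolutely continuous with respect to $\bar\mu=\sum2^{-i}\mu^{(i)}$. If $\nu\ll\bar\mu$, the differentiation theorem shows that $\nu$ and $\bar\mu$ have the same local dimension $\nu$-a.e. Apply this first to each $\mu^{(i)}$, and then to a general spectral measure.

### Prüfer variables

For a real solution $u$ of the difference equation at energy $E$, set
$$\zeta(j)=u(j+1)-e^{-i\theta}a_ju(j),\qquad \zeta_n=\zeta(p_n)=R_ne^{i\varphi_n/2}.$$
The equation reads $a_ju(j+1)-e^{-i\theta}u(j)=e^{i\theta}\zeta(j-1)$. Therefore
$$u(j)\sin\theta=\operatorname{Im}\big(e^{i(j-p_n)\theta}\zeta_n\big)\qquad(p_n<j\le p_{n+1}),\tag{1}$$
$$u(j)^2+u(j+1)^2\asymp R_n^2\qquad(p_n\le j<p_{n+1}).\tag{2}$$
It also gives $\zeta_n=A(e^{i\ell_n\theta}\zeta_{n-1})$, where
$$A\xi=\alpha\xi+\beta\bar\xi,\qquad \beta=\frac{e^{-i\theta}(k^{1/2}-k^{-1/2})}{2i\sin\theta}\ne0,\qquad\alpha=k^{-1/2}-\beta.$$
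One checks that $\det A=|\alpha|^2-|\beta|^2=1$ and $|\alpha|^2=e^{\lambda(E)}$.

Define the circle map $f=f_\theta$ by
$$e^{if(\varphi)}=\frac{\alpha e^{i\varphi}+\beta}{\bar\beta e^{i\varphi}+\bar\alpha},\qquad\text{so that}\quad f'(\varphi)=|\bar\alpha+\bar\beta e^{i\varphi}|^{-2}.$$
Then
$$\varphi_n=f(\varphi_{n-1}+2\ell_n\theta),\qquad R_{n-1}^2/R_n^2=f'(\varphi_{n-1}+2\ell_n\theta).\tag{3}$$
We have $(f^{-1})'(\varphi)=|\alpha-\bar\beta e^{i\varphi}|^{-2}$. A change of variables and the mean value property give, for every Möbius map of this form,
$$\int f'\log f'=-\int\log f'=\log|\alpha|^2.\tag{4}$$

From now on, unless stated otherwise, $u$ is the solution with $u(0)=\varrho$ and $u(1)=1$. The functions $E\mapsto u(j,E)$, $j\ge1$, are the orthonormal polynomials of $\mu$.

Let $\mu_N$ and $m_N$ correspond to the matrix in which only the barriers $p_1,\dots,p_N$ are kept. We use the classical formula (cf. [P])
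$$d\mu_N=\frac{\sin\theta}{\pi R_N^2}\,dE\qquad\text{on }(-2,2).\tag{5}$$
To recall the reason, the first column of the resolvent at $E+i0$ equals $be^{-ij\theta}$ for $j>p_N$. Its Wronskian with $u$ gives $|b|=1/R_N$. Its Wronskian with its conjugate gives $\operatorname{Im}m_N=|b|^2\sin\theta$.

### Regular energies

A solution has *rate* $s$ if $n^{-1}\log|\zeta_n|^2\to s$. Call $E$ **regular** if $u$ has rate $-\lambda(E)$. The next two lemmas adapt standard arguments from [JL, LS, Z].

**Lemma 1.** If some solution has rate $\lambda$ or $-\lambda$, then there is a solution of rate $-\lambda$, and all solutions independent of it have rate $\lambda$.

*Proof.* Let $\zeta_n$ belong to the given solution and $\tilde\zeta_n$ to an independent one. As $\det A=1$, we can write $\tilde\zeta_n=(t_n+ib|\zeta_n|^{-2})\zeta_n$ with $t_n$ real and a real constant $b\neq0$. Applying one step of the recursion to $\tilde\zeta_{n-1}-t_{n-1}\zeta_{n-1}$ gives $|t_n-t_{n-1}|\le C|\zeta_n|^{-2}$.

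If $\zeta$ has rate $-\lambda$, then $|t_n|\le e^{\lambda n+o(n)}$, so $\tilde\zeta$ has rate $\lambda$. If $\zeta$ has rate $\lambda$, then $t_n$ converges and $|t_n-t_\infty|\le e^{-\lambda n+o(n)}$. In that case $\tilde\zeta-t_\infty\zeta$ has rate $-\lambda$. ∎

**Lemma 2.** Let $h=\limsup n^{-1}\log p_n<\infty$.

1. The regular energies have Lebesgue measure zero.
2. A regular $E$ is an eigenvalue if $\lambda(E)>h$, and is not one if $\lambda(E)<h$.
3. If $n^{-1}\log p_n\to h$, $E$ is regular and $\lambda(E)<h$, then $\mu(E-r,E+r)=r^{d+o(1)}$ as $r\downarrow0$, where $d=1-\lambda(E)/h$.

*Proof.* Part 1 follows from Fatou's lemma, since $\int R_N^{-2}\sin\theta\,dE\le\pi$ by (5). Part 2 follows from $\|u\|^2\asymp\sum\ell_{n+1}R_n^2$. Indeed, the series converges if $\lambda>h$, and its convergence forces $p_n\le e^{\lambda n+o(n)}$.

For part 3, let $v$ be the solution with $v(0)=1$ and $v(1)=0$. Write $\|u\|_X^2=\sum_{j=1}^X|u(j)|^2$. Lemma 1 and (2) give
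$$\|u\|_X^2=X^{d+o(1)},\qquad\|v\|_X^2=X^{2-d+o(1)}.$$
Put $\varepsilon_X=(2\|u\|_X\|v\|_X)^{-1}=X^{-1+o(1)}$, $m=m(E+i\varepsilon_X)$ and $\psi=(J-E-i\varepsilon_X)^{-1}\delta_1$. As in [JL], variation of parameters gives
$$\|\psi-(mu-v)\|_X\le2\varepsilon_X\|u\|_X\|v\|_X\|\psi\|_X=\|\psi\|_X.$$
Since $\|\psi\|^2=\operatorname{Im}m/\varepsilon_X$, we get $(|m|\|u\|_X-\|v\|_X)^2\le8|m|\|u\|_X\|v\|_X$. Hence
$$|m|\asymp\|v\|_X/\|u\|_X=\varepsilon_X^{d-1+o(1)}.$$

Now $\mu(E-\varepsilon_X,E+\varepsilon_X)\le2\varepsilon_X|m|$ and $\log\varepsilon_{X+1}/\log\varepsilon_X\to1$. So $\mu(E-r,E+r)\le r^{d+o(1)}$.

For the lower bound, fix $\sigma\in(0,1)$ and take $r=\varepsilon_X^\sigma$. Summing the upper bound over dyadic annuli gives
$$|m|\le\varepsilon_X^{-1}\mu(E-r,E+r)+r^{d-1+o(1)}.$$
The last term is $o(|m|)$ because $d<1$. So $\mu(E-r,E+r)\ge r^{d/\sigma+o(1)}$ for these $r$, and then for all $r\downarrow0$ by monotonicity. Let $\sigma\uparrow1$. ∎

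The main task is to show that the singular measure $\mu$ is carried by the regular energies.

## 3. A spectral gap for a skew product

Fix a compact interval $I\subset(0,\pi)$, a point $\theta\in I$ and an integer $\gamma\ge16$. On $\mathbb T^2$ define
$$F_\theta(x,\varphi)=(\gamma x,\,f_\theta(\varphi+x)).$$
Let $D_K=D_{K,\theta}$ be the $\varphi$-derivative of the second component of $F_\theta^K$.

**Proposition 3.** There is $\gamma_1=\gamma_1(k,I)$ such that, for all $\gamma\ge\gamma_1$ and $\theta\in I$, there are $t_0,C_*>0$ with
$$\int_0^{2\pi}D_K(x,\xi(x))^{1+t}\,dx\le C_*e^{K(\lambda t+C_*t^2)}$$
for all $K\ge1$, all real $|t|\le t_0$ and all $1$-Lipschitz $\xi:[0,2\pi]\to\mathbb R$.

The bound holds on *every* such curve, and this replaces averaging over boundary conditions. The use of transversality to obtain a spectral gap is inspired by [T, AGT]. No result of those papers is needed.

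Let $\langle r\rangle=\max(1,|r|)$. Let $\|\cdot\|_{s}$ be the Sobolev norm with weight $\langle r\rangle^{s}$, where $r$ is the frequency in $\varphi$. On $\mathbb T^2$ this means the norm of $L^2_xH^s_\varphi$. Put $\eta=\gamma^{-1/4}$ and $Uy=y\circ f^{-1}$. The operator $U$ is bounded on $H^0$, $H^{-1}$ and $H^{-2}$, uniformly in $\theta\in I$. Through the proof of (7) below, constants do not depend on $\gamma$ or on $\theta\in I$.

**Lemma 4.** Let $|N|\ge\gamma$, and let $y\in L^2(\mathbb T)$ have frequencies in $\{r:|r-N|\le2\eta|N|\}$. Let $P$ be the projection onto the frequencies in one residue class mod $\gamma$. Then
$$\|PUy\|_0\le C\gamma^{-1/24}\|y\|_0.$$

*Proof.* Put $g=Uy$ and normalize so that $\|g\|_0=1$. Then $\|y\|_0\asymp1$. Put $B=(f^{-1})'$. The frequency assumption gives
$$\|g'-iNBg\|_0\le C\eta|N|.$$
Let $\tau$ run over the $\gamma$ multiples of $2\pi/\gamma$ in $\mathbb T$. Set $g_\tau=g(\cdot+\tau)$ and $b_\tau=B(\cdot+\tau)-B$. Since $P$ is an average of these translations with unimodular coefficients,
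$$\|Pg\|_0^2\le\frac1\gamma\sum_\tau\Big|\int g_\tau\bar g\Big|.$$

The function $(g_\tau\bar g)'-iNb_\tau g_\tau\bar g$ has $L^1$ norm at most $C\eta|N|$. For $0<\delta<1$, multiply it by $b_\tau/(b_\tau^2+\delta^2)$. This multiplier is $O(\delta^{-1})$ and its derivative is $O(\delta^{-2})$. Integration by parts gives
$$\Big|\int\frac{b_\tau^2}{b_\tau^2+\delta^2}\,g_\tau\bar g\Big|\le C\Big(\frac\eta\delta+\frac1{\gamma\delta^2}\Big).\tag{6}$$

For the complementary part, use $2|g_\tau g|\le|g_\tau|^2+|g|^2$ and the symmetry $(\varphi,\tau)\mapsto(\varphi+\tau,-\tau)$. Then compare a Riemann sum with its integral:
$$\frac1\gamma\sum_\tau\int\frac{\delta^2|g_\tau g|}{b_\tau^2+\delta^2}
\le\sup_\varphi\frac1\gamma\sum_\tau\frac{\delta^2}{b_\tau(\varphi)^2+\delta^2}
\le\sup_{w\in\mathbb R}\int\frac{\delta^2}{(B-w)^2+\delta^2}+\frac C{\gamma\delta}.$$
We have $1/B=|\alpha|^2+|\beta|^2-2|\alpha\beta|\cos(\varphi-\varphi_*)$ for some $\varphi_*$, and $|\alpha\beta|\ge c$. So $\{|B-w|\le s\}$ has measure at most $C\sqrt s$, and the last integral is at most $C\sqrt\delta$. Taking $\delta=\gamma^{-1/6}$ and adding (6) gives $\|Pg\|_0^2\le C\gamma^{-1/12}$. ∎

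*Proof of Proposition 3.* **The space and the operators.** Let $\mathcal H$ be the Hilbert space of distributions on $\mathbb T^2$ with norm
$$\|\nu\|^2=\|\nu\|_{-1}^2+\gamma\|\partial_x\nu\|_{-2}^2=\sum_{q,r}\frac{\langle r\rangle^2+\gamma q^2}{\langle r\rangle^4}\,|\hat\nu(q,r)|^2.$$
Define $\mathcal L_s\nu=(F_\theta)_*(D_1^s\nu)$. For a measure $\nu$, the total mass of $\mathcal L_s^K\nu$ is $\int D_K^s\,d\nu$. Total mass is a bounded functional on $\mathcal H$.

We have $\mathcal L_s=U_sQ$. Here $Q$ is the push-forward by $(x,\varphi)\mapsto(\gamma x,\varphi+x)$, and $U_sy=((f')^{s-1}y)\circ f^{-1}$ acts in $\varphi$ only. Thus $U_1=U$ and
$$\widehat{Q\nu}(q,r)=\hat\nu(\gamma q+r,r).$$
Since $U_s$ commutes with $\partial_x$, it is a holomorphic family of bounded operators on $\mathcal H$, and $\|U\|\le C$.

Let $\Pi$ be the projection onto the constants. We claim that
$$\|\mathcal L_1^2-\Pi\|\le C\gamma^{-1/48}.\tag{7}$$

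**Proof of (7).** The operator $Q$ kills the mode $(q_0,r)$ unless $q_0\equiv r\pmod\gamma$. In that case it sends it to $(q,r)$ with $q=(q_0-r)/\gamma$. This map on modes is injective. The ratio of the weights is
$$\frac{\langle r\rangle^2+\gamma q^2}{\langle r\rangle^2+\gamma q_0^2}\le\frac{2\langle r\rangle^2+2q_0^2/\gamma}{\langle r\rangle^2+\gamma q_0^2}.$$
This is always at most $2$. It is at most $4\gamma^{-1/2}$ when $|q_0|>\eta\langle r\rangle$.

Write $Q=\Pi+Q'+Q''$, where $Q''$ acts on the input modes with $|q_0|>\eta\langle r\rangle$ and $Q'$ acts on the other nonzero modes. Then $\|Q\|,\|Q'\|\le\sqrt2$ and $\|Q''\|\le2\gamma^{-1/4}$.

An output mode of $Q'$ has $r\neq0$ and $|\gamma q+r|\le\eta|r|$, so $q\ne0$. Hence $y=Q'\nu$ has the form $\sum_{q\ne0}e^{iqx}y_q(\varphi)$. Each $y_q$ satisfies the hypothesis of Lemma 4 with $N=-\gamma q$, and its frequencies satisfy $|r|\asymp\gamma|q|$.

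Let $P_q$ project onto the frequencies $r\equiv q\pmod\gamma$. Since $Q$ kills all other modes,
$$\|QUy\|^2\le2\sum_{q\ne0}\Big(\|P_qUy_q\|_{-1}^2+\gamma q^2\|Uy_q\|_{-2}^2\Big).$$
The second term in the sum is at most $C\gamma q^2\|y_q\|_{-2}^2\le C\gamma^{-1}\|y_q\|_{-1}^2$. By Cauchy–Schwarz and Lemma 4, the first is at most
$$\|P_qUy_q\|_0\,\|Uy_q\|_{-2}\le C\gamma^{-1/24}\|y_q\|_0\|y_q\|_{-2}\le C\gamma^{-1/24}\|y_q\|_{-1}^2.$$
So $\|QUQ'\|\le C\gamma^{-1/48}$. As $U1=Q1=1$, we have $\mathcal L_1^2-\Pi=UQU(Q'+Q'')$, and (7) follows.

**Perturbation.** Choose $\gamma_1$ so that the right side of (7) is at most $1/2$ for $\gamma\ge\gamma_1$. Now fix such a $\gamma$, and fix $\theta$.

The operator $\mathcal L_1$ fixes the constants and has spectral radius at most $2^{-1/2}$ on $\mathcal H/\mathbb C1$. So $1$ is an algebraically simple eigenvalue, and the rest of the spectrum lies in $|z|\le2^{-1/2}$. Analytic perturbation theory for an isolated simple eigenvalue [K, Ch. VII] gives
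$$\mathcal L_s^K=e^{K\Lambda(s)}\Pi_s+O(0.9^K)\tag{8}$$
uniformly for complex $s$ near $1$. Here $\Lambda$ and $\Pi_s$ are holomorphic, $\Lambda(1)=0$ and $\Pi_11=1$.

Apply (8) to the constant $1$, take the total mass, and differentiate at $s=1$ using Cauchy's estimate. This gives
$$\iint D_K\log D_K=K\Lambda'(1)+O(1).$$
For fixed $x$, the function $D_K$ is the derivative of a Möbius circle map. Write $F_\theta^j(x,\varphi)=(\gamma^jx,\phi_j)$. By (4),
$$\iint D_K\log D_K=-\iint\log D_K=\sum_{j=0}^{K-1}\iint\log\big|\bar\alpha+\bar\beta e^{i(\phi_j+\gamma^jx)}\big|^2.$$
For fixed $\varphi$, induction shows that $e^{i(\phi_j+\gamma^jx)}$ is a finite Blaschke product in $e^{ix}$ that vanishes at $0$. By the mean value property, each summand equals $\log|\alpha|^2=\lambda$. (This is the mechanism of the Herman–Avila–Bochi formula [AB].) Hence $\Lambda'(1)=\lambda$, and (8) gives
$$\|\mathcal L_{1+t}^K\|\le Ce^{K(\lambda t+Ct^2)}\qquad\text{for small real }t.\tag{9}$$

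**Curves.** First let $\xi$ be $1$-Lipschitz and $2\pi$-periodic. Let $\nu$ be the image of normalized Lebesgue measure under $x\mapsto(x,\xi(x))$. Parseval's identity for $e^{-ir\xi}$ gives
$$\sum_q|\hat\nu(q,r)|^2=1,\qquad\sum_qq^2|\hat\nu(q,r)|^2\le r^2.$$
So $\|\nu\|^2\le(1+\gamma)\sum_r\langle r\rangle^{-2}$, and (9) proves the proposition for this $\xi$.

For general $\xi$, extend its restrictions to $[0,\pi]$ and to $[\pi,2\pi]$ to periodic functions by reflection. Since $D_K>0$, adding the two bounds finishes the proof. ∎

## 4. Proof of Theorem A

Let $I=\{\theta:|2\cos\theta|\le E_0\}$ and $\kappa=\max_I(|\alpha|+|\beta|)^2$. Then $f_\theta'\le\kappa$ and $e^\lambda\le\kappa$ on $I$. Take $\gamma_0=\max(16,\gamma_1,4\kappa)$, so that $\lambda<\log\gamma$ on $I$.

Each $J_i$ satisfies $\ell_{n+1}=\gamma\ell_n$ for $n\ge2$. Consider any $J$ with this property and any $\varrho$, and regard $\mu$ as a measure in $\theta$. By Lemma 2, it suffices to prove that $\mu$-a.e. interior point of $I$ is regular.

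**Step 1: distortion.** Put $x_n=2\ell_{n+1}\theta$. By (3), for $n\ge1$,
$$(x_{n+1},\varphi_{n+1})=F_\theta(x_n,\varphi_n),\qquad R_n^2/R_{n+K}^2=D_{K,\theta}(x_n,\varphi_n).\tag{10}$$
Differentiating (3) gives
$$|\partial_\theta\varphi_{n+1}|\le\kappa(|\partial_\theta\varphi_n|+2\ell_{n+1})+C,$$
$$|\partial_\theta\log R_{n+1}|\le|\partial_\theta\log R_n|+C(|\partial_\theta\varphi_n|+\ell_{n+1}).$$
Since $\gamma\ge4\kappa$, for all large $n$ we have on $I$
$$|\partial_\theta\varphi_n|\le2\ell_{n+1},\qquad|\partial_\theta\log R_n|\le C\ell_{n+1}.\tag{11}$$

An *$n$-cell* is an interval $[\pi j/\ell_{n+1},\pi(j+1)/\ell_{n+1}]\subset I$ with $j\in\mathbb Z$. Each $n$-cell is a union of $(n+1)$-cells. For large $n$, (11) shows that on an $n$-cell $\varphi_n$ is a $1$-Lipschitz function of $x_n$, and that $R_n$ varies by a bounded factor.

**Step 2: the mass of a cell.** We claim that for large $n$ and every $n$-cell $S$,
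$$\mu(S)\le C\int_SR_n^{-2}\,d\theta.\tag{12}$$
Fix $\theta_1\in S$, write $\ell=\ell_{n+1}$ and $R=R_n(\theta_1)$, and set
$$T(\theta)=\sum_{p_n<j\le p_{n+1}}u(j,\theta_1)u(j,\theta).$$
Orthonormality gives $\int T^2d\mu\le T(\theta_1)$. By (1) and (11), $T(\theta_1)\ge c\ell R^2$ and $|T'|\le C\ell^2R^2$ on $S$.

Thus $T\ge T(\theta_1)/2$ on the part of $S$ within distance $c'/\ell$ of $\theta_1$. That part has mass at most $4/T(\theta_1)\le C/(\ell R^2)$. Boundedly many such parts cover $S$, which proves (12).

**Step 3: moments.** Fix $\theta_0$ in the interior of $I$ and let $\lambda_0=\lambda(2\cos\theta_0)$. Take $t_0$ and $C_*$ from Proposition 3 at $\theta_0$. Fix $t$ with $0<|t|\le\min(t_0,1)$.

For each $K$, continuity gives a neighbourhood of $\theta_0$ in which $D_{K,\theta}\le2D_{K,\theta_0}$ on all of $\mathbb T^2$. For large $n$ and any $n$-cell $S$ in that neighbourhood, (10), Step 1 and Proposition 3 yield
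$$\int_SR_{n+K}^{-2-2t}\,d\theta\le C'e^{K(\lambda_0t+C_*t^2)}\int_SR_n^{-2-2t}\,d\theta,$$
with $C'$ independent of $K$ and $n$.

Choose $K$ so that $C'\le e^{Kt^2}$. Then choose a smaller neighbourhood $V$ of $\theta_0$ that is a union of cells of one large generation. Sum the inequality over the cells in $V$ and iterate. Since $R_{n+1}\asymp R_n$, the resulting bound holds for all large $n$. With (12) we obtain
$$\int_VR_n^{-2t}\,d\mu\le C\int_VR_n^{-2-2t}\,d\theta\le C''e^{n(\lambda_0t+(C_*+1)t^2)}.$$
So the series $\sum_nR_n^{-2t}e^{-n(\lambda_0t+(C_*+2)t^2)}$ converges $\mu$-a.e. on $V$. Using both $t$ and $-t$, we find that
$$\limsup_n\big|n^{-1}\log R_n^2+\lambda_0\big|\le(C_*+2)|t|$$
holds $\mu$-a.e. in a neighbourhood of $\theta_0$.

Given $\delta>0$, take $t$ small and use the continuity of $\lambda$. Every interior point of $I$ then has a neighbourhood on which $\limsup|n^{-1}\log R_n^2+\lambda|\le\delta$ holds $\mu$-a.e. Take a countable subcover and let $\delta\to0$ along a sequence. ∎

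**Remark.** The proof applies unchanged to Zlatoš's Schrödinger operator, whose potential equals $v\ne0$ at the sites $\gamma^n$ and vanishes elsewhere. There $a_j\equiv1$, and (1)–(3) hold with $\beta=v/(2i\sin\theta)$ and $\alpha=1-\beta$. So for integers $\gamma\ge\gamma_0(v,E_0)$ and every $\varrho\in\mathbb R$, the local dimension on $(-E_0,E_0)$ is exactly
$$1-\frac{\log\big(1+v^2/(4-E^2)\big)}{\log\gamma}.$$
This value was left undetermined in [Z].

## 5. Proofs of Theorems B and C

In this section $\varrho=0$ and $p_n=q_n+\omega_n$. The $q_n$ are deterministic, the $\omega_n$ are independent and uniform on $\{-W_n,\dots,W_n\}$, and the ranges of the $p_n$ are disjoint. After conditioning on the first $i$ displacements and reindexing, each $J_i$ has this form.

**Proposition 5.** Fix $H<\infty$, $\delta>0$ and a compact interval $I\subset(-2,2)$. There is a finite set $\mathcal F\subset2\cos(\pi\mathbb Q)$ such that, for every compact interval $I'\subset\operatorname{int}I\setminus\mathcal F$, there is $W$ with the following property. If $W_n\ge W$ and $q_n+W_n\le e^{Hn}$ for all large $n$, then almost surely
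$$\limsup_n\big|n^{-1}\log R_n^2+\lambda(E)\big|\le\delta\qquad\text{for }\mu\text{-a.e. }E\in I'.$$

*Proof.* **Choice of constants.** Put $\Phi(s)=\int(f_\theta')^s$. Then $\Phi(1)=1$, and $\Phi'(1)=\lambda$ by (4). Also $\Phi(1/2)<1$, because $f_\theta'$ is not constant. So there are $C_0,c_0>0$ such that, on $I$,
$$\Phi(1+t)\le e^{\lambda t+C_0t^2}\quad(|t|\le1),\qquad\Phi(1/2)\le e^{-2c_0}.$$

Let $G_n(E)=\log R_n^2+n\lambda(E)$. The recursion gives $|\partial_\theta\zeta_n|\le C^np_n$ and $R_n\ge C^{-n}$. So there is $C_1=C_1(k,H,I)>0$ such that $G_n$ is $e^{C_1n}$-Lipschitz on $I$ for all large $n$. Choose an integer $K\ge1$ with $c_0K\ge2C_1+1$, and set
$$t=\min\Big(1,\frac\delta{2C_0}\Big),\qquad\varepsilon=\min\Big(c_0,\frac{t\delta}{4K}\Big).$$

**One step.** For $s\in[0,2]$, the Fourier coefficients of $(f_\theta')^s$ are uniformly $O(j^{-2})$. Also
$$|\mathbb E\,e^{2ij\theta\omega_n}|\le\frac1{(2W_n+1)|\sin j\theta|}.$$
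Choose $j_0$ so that the modes $|j|>j_0$ contribute at most $\varepsilon\Phi(s)/2$. Let $\mathcal F$ be the set of energies where $\sin j\theta=0$ for some $1\le j\le j_0$.

Let $I''\subset I\setminus\mathcal F$ be a compact neighbourhood of $I'$. Choose $W$ so that, on $I''$ and for $W_n\ge W$, the modes $1\le|j|\le j_0$ contribute at most $\varepsilon\Phi(s)/2$ after averaging over $\omega_n$. By (3), for large $n$, $E\in I''$ and $s\in[0,2]$,
$$\mathbb E\big[(R_{n-1}^2/R_n^2)^s\,\big|\,\omega_1,\dots,\omega_{n-1}\big]\le e^\varepsilon\Phi(s).$$

Put $N=Kn$. Iterating with $s=1/2$ gives
$$\mathbb E\,R_N^{-1}\le Ce^{-c_0N}.\tag{13}$$
Iterating with $s=1\pm t$ for the first $n$ steps and $s=1$ afterwards gives
$$\mathbb E\big[R_N^{-2}\mathbf 1_{|G_n|>\delta n}\big]\le e^{-t\delta n}\sum_\pm\mathbb E\big[R_N^{-2}e^{\mp tG_n}\big]\le Ce^{-t\delta n+C_0t^2n+\varepsilon N}\le Ce^{-t\delta n/4}.\tag{14}$$

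**Comparison of $\mu$ with $\mu_N$.** Let $z=E+i\eta$ with $\eta>0$. The first columns of the two resolvents at $z$ have norm at most $1/\eta$. On $1\le j\le p_{N+1}$, their difference equals $(m(z)-m_N(z))u(j,z)$. Orthogonal polynomials have real zeros, so $|u(j,z)|\ge|u(j,E)|$. By (2),
$$|m(z)-m_N(z)|\le\frac C{\eta R_N(E)}.\tag{15}$$

Take $r=e^{-C_1n}$ and $\eta=r^2$, and define
$$B_n=\{E\in I':|G_n|>\delta n+2\},\qquad B_n''=\{E\in I'':|G_n|>\delta n\}.$$
Let $B_n'$ be the $r$-neighbourhood of $B_n$. For large $n$, the $r$-neighbourhood of $B_n'$ lies in $B_n''$.

The kernel $\eta/(x^2+\eta^2)$ has total integral $\pi$. Its integral over $|x|<r$ is at least $1$, and over $|x|\ge r$ it is at most $2\eta/r=2r$. With (15), this gives
$$\mu(B_n)\le\int_{B_n'}\operatorname{Im}m(E+i\eta)\,dE\le\pi\mu_N(B_n'')+2r+\frac C\eta\int_{I''}R_N^{-1}\,dE.$$
By (5), (13) and (14),
$$\mathbb E\,\mu(B_n)\le C\big(e^{-t\delta n/4}+e^{-C_1n}+e^{-n}\big).$$
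So $\sum_n\mu(B_n)<\infty$ almost surely. Apply the Borel–Cantelli lemma to $\mu$. ∎

The next lemma deals with the countably many excluded energies.

**Lemma 6.** Suppose $W_n\to\infty$. A fixed $E\in(-2,2)\setminus\{0\}$ is almost surely not an eigenvalue of $J$. The same holds for $E=0$ if $\limsup n^{-1}\log p_n>0$.

*Proof.* Let $E\ne0$, and suppose the event $\mathcal E=\{u\in\ell^2\}$ has positive probability. By martingale convergence, $\mathbb P(\mathcal E\mid\omega_j,\ j<n)\to\mathbf 1_{\mathcal E}$ in $L^2$. Hence also $\mathbb P(\mathcal E\mid\omega_j,\ j\ne n)\to\mathbf 1_{\mathcal E}$ in $L^2$. For large $n$ we can therefore fix all $\omega_j$ with $j\ne n$ so that $\mathcal E$ occurs for more than $9/10$ of the values of $p_n$. In particular it occurs for four consecutive values $p,\dots,p+3$.

Let $\Theta$ be multiplication by $e^{i\theta}$, and let $\xi=\Theta^{p-p_{n-1}}\zeta_{n-1}$. By constancy of the Wronskian, the real solutions that are square summable beyond $p_{n+1}$ form at most a line. So the four vectors $\Theta^{-j}A\Theta^j\xi$, $0\le j\le3$, are parallel over $\mathbb R$.

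It follows that $(\Theta A)^{-1}A\Theta$ fixes the lines through $\xi$, $\Theta\xi$ and $\Theta^2\xi$. These lines are distinct because $\theta\ne\pi/2$, so $A\Theta=\pm\Theta A$. As $\alpha\ne0$, the sign is $+$. Then $\beta e^{-i\theta}=\beta e^{i\theta}$, a contradiction.

For $E=0$, the solution $u$ vanishes at even sites, and $a_{2j}u(2j+1)=-a_{2j-1}u(2j-1)$. So each barrier multiplies $|u|$ by $k^{\pm1/2}$, according to the parity of $p_n$. These signs are independent and their means tend to zero. By the strong law of large numbers, $R_n=e^{o(n)}$ almost surely. Hence $\sum\ell_{n+1}R_n^2=\infty$. ∎

**Proof of Theorem B.** For $n\ge2$ we have $L_{n-1}\le L_n+\omega_n\le L_{n+1}$. So every $J_i$ has $\limsup n^{-1}\log p_n=h$, and this is a limit in case (c).

Apply Proposition 5 with $H=h+1$ and countably many choices of $I$, $\delta$ and $I'$. Almost surely, $\mu$-a.e. point of $(-2,2)\setminus2\cos(\pi\mathbb Q)$ is regular. The excluded set is countable, so Lemma 2 gives (a). The eigenvalues are dense because $[-2,2]\subset\sigma(J)$.

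Statements (b) and (c) are empty unless $h>0$. In that case Lemma 6 shows that the excluded set almost surely has no mass in $(-2,2)$. Lemma 2 then gives (b) and (c). ∎

**Proof of Theorem C.** Assume (i). Then $L'$ satisfies (i) as well. Its gaps are unbounded, so there is no absolutely continuous spectrum by [BF, Theorem 1]. For each $J_i$ and $E\in(-2,2)$ we have $R_n\ge C^{-n}$ and $\limsup\ell_n^{1/n}=\infty$. Thus $\sum\ell_{n+1}R_n^2=\infty$, and $E$ is not an eigenvalue. This proves (ii).

If (i) fails, then $h=\limsup n^{-1}\log L_n<\infty$. Since $\lambda(E)\to\infty$ as $E\to2$, there is a compact interval $I$ on which $\lambda>h+2$. Apply Proposition 5 with $H=h+1$, $\delta=1$ and a nondegenerate $I'$. This gives a number $W$, which is the same for all $J_i$.

Displace the levels $L_n$ at random, with $W_n=W$ for large $n$ and $W_n=0$ otherwise. This is possible because the gaps tend to infinity. Almost surely, for every $i$ and $\mu^{(i)}$-a.e. $E\in I'$, we have $R_n^2\le e^{-(h+1)n}$ for large $n$. Every such $E$ is an eigenvalue. So the Laplacian on $\Gamma(L+\omega)$ has dense pure point spectrum in $I'$. ∎

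## 6. Proof of Theorem D

**Proposition 7.** Suppose $\ell_n\asymp\gamma^n$ with $\gamma>1$, and fix $\varrho$. For Lebesgue a.e. $\theta$, the sequence $\varphi_{n-1}+2\ell_n\theta$ is equidistributed mod $2\pi$.

The proof works for every real $k>0$, so it includes the model of [MWGA], where $k<1$.

*Proof.* Fix a compact interval $I\subset(0,\pi)$. With $p=p_{n-1}$ and $y=u(p+1)/(a_pu(p))$, we have
$$Z_n(\theta):=e^{i(\varphi_{n-1}+2\ell_n\theta)}=e^{2i\ell_n\theta}\,\frac{y-e^{-i\theta}}{y-e^{i\theta}}.$$
Let $\theta$ range over the rectangle $I+i[0,1]$. There $\operatorname{Im}E\le0$. Green's identity
$$a_p\operatorname{Im}\big(u(p+1)\overline{u(p)}\big)=\operatorname{Im}E\sum_{j=1}^p|u(j)|^2$$
shows that $\operatorname{Im}y\le0$ or $y=\infty$. Also $\operatorname{Im}e^{i\theta}\ge c$ and $|e^{-i\theta}-\overline{e^{i\theta}}|\le C\operatorname{Im}\theta$. Hence $Z_n$ is holomorphic on the rectangle, and for large $n$
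$$|Z_n|\le e^{-2\ell_n\operatorname{Im}\theta}(1+C\operatorname{Im}\theta)\le e^{-\ell_n\operatorname{Im}\theta}.$$

Fix an integer $q\ge1$. Shifting the contour gives $|\int_a^bZ_n^q\,d\theta|\le C/\ell_n$ for all $a,b\in I$.

On the real axis, $Z_n$ is a nonconstant unimodular quotient of trigonometric polynomials of degree $O(p_n)$. It takes each value $O(p_n)$ times on $I$, so its total variation is $O(p_n)$. Integration by parts gives, for $n'>n$,
$$\Big|\int_I\overline{Z_n^q}\,Z_{n'}^q\,d\theta\Big|\le C_q\frac{p_n}{\ell_{n'}}\le C_q'\gamma^{n-n'}.$$
Therefore $\int_I|N^{-1}\sum_{n\le N}Z_n^q|^2d\theta=O(1/N)$. These averages tend to zero a.e. along the squares $N$, and hence along all $N$ because $|Z_n|=1$. Weyl's criterion finishes the proof. ∎

**Proof of Theorem D.** The measure in question is the measure $\mu=\mu_\varrho$ of $J$ with $p_n=L_n+1$.

By Proposition 7, (3) and (4), the solution with $\varrho=0$ has rate $\lambda(E)$ for all $E\in(-2,2)$ outside a Lebesgue null set $\mathcal N$. The spectral averaging formula [SW] states that $\int\mu_\varrho(S)\,d\varrho$ equals the Lebesgue measure of $S$. So $\mu_\varrho(\mathcal N)=0$ for a.e. $\varrho$.

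Fix such a $\varrho$. By Lemma 1, the corresponding solution $u$ has rate $\lambda(E)$ or $-\lambda(E)$ for $\mu_\varrho$-a.e. $E\in(-2,2)$. Orthonormality gives $\sup_n\int_{(-2,2)}R_n^2\,d\mu_\varrho<\infty$. By Fatou's lemma, the positive rate occurs only on a $\mu_\varrho$-null set. Thus $\mu_\varrho$-a.e. $E\in(-2,2)$ is regular, and Lemma 2 gives (a)–(c). ∎

## References

[AB] A. Avila, J. Bochi, *A formula with some applications to the theory of Lyapunov exponents*, Israel J. Math. 131 (2002).

[AGT] A. Avila, S. Gouëzel, M. Tsujii, *Smoothness of solenoidal attractors*, Discrete Contin. Dyn. Syst. 15 (2006).

[B1] J. Breuer, *Singular continuous spectrum for the Laplacian on certain sparse trees*, Comm. Math. Phys. 269 (2007), 851–857.

[B2] J. Breuer, *Singular continuous and dense point spectrum for sparse trees with finite dimensions*, arXiv:math/0608159.

[BF] J. Breuer, R. L. Frank, *Singular spectrum for radial trees*, arXiv:0806.0649.

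[CMW1] S. L. Carvalho, D. H. U. Marchetti, W. F. Wreszinski, *Sparse block-Jacobi matrices with exact Hausdorff dimension*, arXiv:0908.0560.

[CMW2] S. L. Carvalho, D. H. U. Marchetti, W. F. Wreszinski, *On the uniform distribution of the Prüfer angles and its implication to a sharp spectral transition of Jacobi matrices with randomly sparse perturbations*, arXiv:1006.2849.

[JL] S. Jitomirskaya, Y. Last, *Power-law subordinacy and singular spectra I*, Acta Math. 183 (1999).

[K] T. Kato, *Perturbation Theory for Linear Operators*, Springer.

[LS] Y. Last, B. Simon, *Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schrödinger operators*, Invent. Math. 135 (1999).

[MWGA] D. H. U. Marchetti, W. F. Wreszinski, L. F. Guidi, R. M. Angelo, *Spectral transition in a sparse model and a class of nonlinear dynamical systems*, Nonlinearity 20 (2007).

[P] D. B. Pearson, *Singular continuous measures in scattering theory*, Comm. Math. Phys. 60 (1978).

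[SS] B. Simon, G. Stolz, *Operators with singular continuous spectrum V: Sparse potentials*, Proc. Amer. Math. Soc. 124 (1996).

[SW] B. Simon, T. Wolff, *Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians*, Comm. Pure Appl. Math. 39 (1986).

[T] M. Tsujii, *Fat solenoidal attractors*, Nonlinearity 14 (2001).

[U] K. Ujino, *Exact Hausdorff dimension of the spectral measure for the graph Laplacian on a sparse tree*, arXiv:2301.05894.

[Z] A. Zlatoš, *Sparse potentials with fractional Hausdorff dimension*, J. Funct. Anal. 207 (2004), 216–252.
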